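\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\tu}{\tilde{\mathbf{u}}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cha}{\mathbf{1}_{\Omega}}

\title{Localized stationary patterns in the 2D Gray-Scott system:\\
a short constructive proof via the maximum principle}
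\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cadiot and Blanco found a computable condition under which an approximate steady state of the planar Gray-Scott model lies near a locally unique localized pattern, which is the limit of a branch of periodic solutions. They verified it for four patterns. In this article, we give a short and self-contained proof of their theorem. The passage from a square to the plane previously required Bessel function estimates and singular boundary integrals. We obtain it from one application of the maximum principle. The resulting bound does not depend on the period, so a single contraction argument produces the pattern and the whole branch. The four patterns follow, with the same radii and the same ranges of periods, from the finite interval computations already on record.
\end{abstract}

\section{Introduction}

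In this paper, we study solutions $\bu=(u_1,u_2):\R^2\to\R^2$ of
\begin{equation}\label{eq:gs}
\begin{split}
\lambda_1\Delta u_1-u_1+(1+u_2-\lambda_1u_1)u_1^2&=0,\\
\Delta u_2-\lambda_2u_2+(\lambda_1\lambda_2-1)u_1&=0,
\end{split}
\end{equation}
where $\lambda_1,\lambda_2>0$. In the variables $u=1+u_2-\lambda_1u_1$ and $v=u_1$, this is the stationary Gray-Scott model $\Delta u-uv^2+\lambda_2(1-u)=0$, $\lambda_1\Delta v+uv^2-v=0$. A \emph{localized pattern} is a solution of \eqref{eq:gs} which tends to zero at infinity.

On the line, pulses were constructed by singular perturbation in \cite{DKZ}, and explicitly when $\lambda_1\lambda_2=1$ in \cite{HPT}. In the plane, Wei \cite{Wei} obtained spots in an asymptotic regime. Away from such regimes, computer-assisted methods are available for radial solutions \cite{BHL} and, through eigenvalue enclosures, for weak solutions on unbounded domains \cite{NPW}. Cadiot, Lessard and Nave \cite{CLN,CLN2} introduced a method based on Fourier series on a large square.

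Cadiot and Blanco \cite{CB} extended this last method to systems. Their main theorem turns two inequalities, computed from an approximate solution $\bu_0$ on $\Omega=(-d,d)^2$, into a localized pattern near $\bu_0$ and a smooth branch of $2q$-periodic solutions, $q\in[d,\infty]$ (Theorems 3.1 and 4.11 in \cite{CB}, and Theorems 5.2 and 5.8 in the scalar case). They applied it to two spikes, a ring and a non-radial ``leaf'' (Theorems 6.1--6.4). Later works \cite{Cad,BCF,Bl1,Bl2} build on the same framework, and we are not aware of a shorter proof.

The main analytic difficulty is to compare the resolvent of the Laplacian on $\Omega$ with the one on $\R^2$. In \cite{CB}, this takes pointwise bounds on the Bessel functions $K_0$ and $K_1$, convolution estimates outside $\Omega$, and Green's identity with singular boundary integrals inside $\Omega$ (Lemmas 4.8--4.10 and Appendix C there). The periodic branch then needs a further argument, imported from \cite{CLN2}.

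Our approach is the following. If two resolvents $(a^2-\Delta)^{-1}$ with different boundary conditions are applied to the same function, the difference $z$ satisfies $\Delta z=a^2z$ in $\Omega$. The Sobolev inequality, which is needed anyway for the nonlinear term, bounds $z$ on $\partial\Omega$. The maximum principle then bounds $z$ inside by a sum of four exponentials. This is Lemma \ref{lem:barrier}. It replaces all the estimates just listed, and it applies to every period at once.

The approximate inverse, the product estimates and the bounds on the fixed square are those of \cite{CB,CLN}, and we reprove them. The form of the contraction argument is standard (see \cite{BBLV}). Exponential barriers are classical \cite{GT}, and the screening of artificial boundary conditions by a zero-order term is well known in numerical analysis (see \cite{Glo,AM}). Our contribution is to show that this principle suffices here, with constants no worse than those of \cite{CB}.

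The general result, Theorem \ref{th:main}, is proven without a computer and without any lemma from \cite{CB}. The statements about the four patterns refer to specific arrays of Fourier coefficients, so they require arithmetic on these arrays. For this we quote the interval evaluations reported in \cite{CB}, which we have not rerun.

Section \ref{sec:setup} introduces the spaces, Section \ref{sec:cap} states the main theorem and Section \ref{sec:bounds} proves it. The case $\lambda_1\lambda_2=1$ is treated in Section \ref{sec:scalar} and the four patterns in Section \ref{sec:patterns}. Appendix \ref{app} completes the comparison with the constants of \cite{CB}.

\section{Set-up of the problem}\label{sec:setup}

\subsection{Periodic and localized spaces}

For $q\in(0,\infty]$, let $\Omega_q=(-q,q)^2$, so that $\Omega_\infty=\R^2$. Fix a finite $d>0$ and write $\Omega=\Omega_d$. Let $L^2_q$ be the space of real functions in $L^2(\Omega_q)$ which are invariant under the symmetry group $D_4$ of the square. Extension by zero gives $L^2_d\subset L^2_q$ for $q\geq d$. Let $H^s_q$ be the $D_4$-invariant part of the $2q$-periodic Sobolev space, or of $H^s(\R^2)$ if $q=\infty$. Unless otherwise indicated, $\|\cdot\|$ is the $L^2$ norm or the associated operator norm. A function appearing in a product of operators acts by multiplication.

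For $a>0$, let $S^a_q=(a^2-\Delta)^{-1}:L^2_q\to H^2_q$. This is a Fourier multiplier, and $\|S^a_q\|\leq a^{-2}$.

\begin{lemma}\label{lem:sob}
For all $f\in L^2_q$, the function $S^a_qf$ is continuous and
\[
\|S^a_qf\|_\infty\leq K_q(a)\|f\|,\qquad\text{where }~K_q(a)=\Big(\frac1{4\pi a^2}+\frac1{4q^2a^4}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Apply the Cauchy-Schwarz inequality to the Fourier representation of $S^a_qf$. For $q=\infty$, the square of the resulting constant is $\int_{\R^2}(a^2+|2\pi\xi|^2)^{-2}d\xi=(4\pi a^2)^{-1}$. For $q<\infty$, it is
\[
\frac1{4q^2}\sum_{n\in\mathbb Z^2}\Big(a^2+\frac{\pi^2|n|^2}{q^2}\Big)^{-2}
=\frac1{4q^2}\int_0^\infty te^{-a^2t}\,\vartheta\Big(\frac{\pi t}{q^2}\Big)^2dt,
\qquad\vartheta(\tau)=\sum_{m\in\mathbb Z}e^{-\pi m^2\tau}.
\]
This is at most $K_q(a)^2$ provided $\vartheta(\tau)^2\leq1+1/\tau$. By Jacobi's identity $\vartheta(1/\tau)^2=\tau\vartheta(\tau)^2$, it suffices to check this inequality for $\tau\geq1$. There it follows from $\vartheta(\tau)\leq1+2/(e^{\pi\tau}-1)\leq1+1/(3\tau)$.
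\end{proof}

\subsection{The Gray-Scott system of equations}

We write \eqref{eq:gs} as $\F(\bu)=\LL\bu+\G(\bu)=0$, with
\[
\LL=\begin{bmatrix}\lambda_1\Delta-1&0\\\lambda_1\lambda_2-1&\Delta-\lambda_2\end{bmatrix},
\qquad\G(\bu)=\begin{bmatrix}g(\bu)\\0\end{bmatrix},\qquad g(\bu)=(1+u_2-\lambda_1u_1)u_1^2.
\]
Let $X_q=(L^2_q)^2$, and let $\cH_q=(H^2_q)^2$ with the norm $\|\bu\|_{\cH_q}=\|\LL\bu\|$. Then $\LL$ induces an isometric isomorphism $\LL_q:\cH_q\to X_q$. Set $a_1=\lambda_1^{-1/2}$, $a_2=\lambda_2^{1/2}$ and $\mu=|\lambda_1\lambda_2-1|$. If $\LL_q\bk=\bh$, then the two equations and their difference give
\begin{equation}\label{eq:inv}
k_1=-a_1^2S^{a_1}_qh_1,\qquad k_2=S^{a_2}_q\big((\lambda_1\lambda_2-1)k_1-h_2\big),\qquad k_2-\lambda_1k_1=S^{a_2}_q(h_1-h_2).
\end{equation}
Let $\rho$ be the spectral norm of $\left[\begin{smallmatrix}1&0\\\mu/\lambda_2&1/\lambda_2\end{smallmatrix}\right]$. Let $\sigma_1=a_1^2K_q(a_1)$, $\sigma_2=K_q(a_2)$ and
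\[
\kappa_0=\min\Big\{\sqrt{(\lambda_1\sigma_1+\sigma_2)^2+\sigma_2^2},\ \frac{\sigma_1\sqrt{1+\mu^2}}{\lambda_2}\Big\},
\qquad\kappa_3=\sqrt2\,\sigma_1\min\Big\{\frac{\sigma_1}{\lambda_2},\ \sigma_2\Big\}.
\]
These last four constants are non-increasing in $q$.

\begin{lemma}\label{lem:prod}
If $\bk,\bz,\bz'$ lie in the unit ball of $\cH_q$, then
\[
\|\bk\|\leq\rho,\qquad\|k_1z_1\|\leq\sigma_1,\qquad\|k_1z_2\|\leq\kappa_0,\qquad\|(k_2-\lambda_1k_1)z_1z_1'\|\leq\kappa_3.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:inv}, $\|k_1\|\leq\|h_1\|$ and $\|k_2\|\leq(\mu\|h_1\|+\|h_2\|)/\lambda_2$, which gives the first bound. Together with Lemma \ref{lem:sob}, \eqref{eq:inv} yields the following bounds on the unit ball:
\[
\begin{array}{c|ccc}
&k_1&k_2-\lambda_1k_1&k_2\\\hline
L^2&1&\sqrt2/\lambda_2&\sqrt{1+\mu^2}/\lambda_2\\
L^\infty&\sigma_1&\sqrt2\,\sigma_2&\sqrt{(\lambda_1\sigma_1+\sigma_2)^2+\sigma_2^2}
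\end{array}
\]
In each product, estimate one factor in $L^2$ and the others in $L^\infty$.
\end{proof}

In particular, $\F:\cH_q\to X_q$ is a continuous polynomial map, hence smooth.

\section{Setting up the computer-assisted approach}\label{sec:cap}

\subsection{The approximate solution and the approximate inverse}

A \emph{cosine polynomial of order $n$} is a real $D_4$-invariant function $f=\cha\sum_{|m|_\infty\leq n}f_me^{i\pi m\cdot x/d}$. We write $\|f\|_{\ell^1}=\sum|f_m|\geq\|f\|_\infty$. Fix integers $N_0$ and $N$. For $q\geq d$, let $\Pi$ be the orthogonal projection of $L^2_q$ onto the cosine polynomials of order $N$, and let $\Pi^\perp=I-\Pi$. Both act componentwise on $X_q$.

The data are the same as in \cite{CB}. The first is a pair $\bu_0=(u_{0,1},u_{0,2})$ of cosine polynomials of order $N_0$ with zero trace on $\partial\Omega$. Their normal derivatives vanish on $\partial\Omega$ by evenness and periodicity, so $\bu_0$ is $C^1$ and piecewise smooth on $\R^2$. Hence $\bu_0\in\cH_q$ for all $q\in[d,\infty]$, and $\F(\bu_0)\in X_d$ does not depend on $q$.

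The second is a pair of matrices $B^N_{11},B^N_{12}$ acting on the range of $\Pi$, extended by zero on its orthogonal complement. They define, on every $X_q$,
\[
\B=\begin{bmatrix}B_{11}&B^N_{12}\\0&I\end{bmatrix},\qquad B_{11}=B_{11}^N+\Pi^\perp,\qquad\|B_{11}\|=\beta:=\max\{1,\|B^N_{11}\|\}.
\]
Note that $\B-I$ has finite rank, that $\B$ fixes every function vanishing on $\Omega$, and that $\B(f,0)=(B_{11}f,0)$.

\subsection{Radii-polynomial theorem}

The functions $v_j=\partial_jg(\bu_0)$, $j=1,2$, are cosine polynomials. Let $v_j^N$ be their truncations at order $2N$, and let $\V\bk=(v_1^Nk_1+v_2^Nk_2,\,0)$. Let $p=1+u_{0,2}-3\lambda_1u_{0,1}$ and $w=p^2+u_{0,1}^2$, so that $w=1$ outside $\Omega$. The following quantities only involve the fixed square $\Omega$:
\begin{align*}
\cY_0&=\|\B\F(\bu_0)\|,& Z_1&=\|I-\B(I+\V\LL_d^{-1})\|_{X_d\to X_d},\\
\varepsilon^2&=\|v_1-v_1^N\|_{\ell^1}^2+\|v_2-v_2^N\|_{\ell^1}^2,&\Lambda^2&=\max\{1,\|B_{11}wB_{11}^*\|_{L^2_d\to L^2_d}\}.
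\end{align*}
The numbers $\cY_0$ and $\varepsilon$ are given by finite sums, and Section \ref{ssec:finite} bounds $Z_1$ and $\Lambda$ by norms of matrices. For $v\in L^2_d$, let
\[
\eta_a(v)=\|e^{a(x_1-d)}v\|,
\]
which is a finite sum of elementary integrals, under a square root, when $v$ is a cosine polynomial. Finally, define
\begin{align*}
Z_\partial&=8K_d(a_1)\big(a_1^2\eta_{a_1}(v_1^N)+\eta_{a_1}(v_2^N)\big)+8\sqrt2\,K_d(a_2)\,\eta_{a_2}(v_2^N),\\
\cZ_1&=Z_1+\beta(Z_\partial+\rho\varepsilon),\\
\cZ_2^q(r)&=2\Lambda\sqrt{\sigma_1^2+4\kappa_0^2}+3\beta\kappa_3r.
\end{align*}
Only $\cZ_2^q$ depends on $q$, and it is non-increasing in $q$.

\begin{theorem}\label{th:main}
Suppose that $q_0\in[d,\infty]$ and $r>0$ satisfy
\begin{equation}\label{eq:radii}
\cY_0+\cZ_1r+\tfrac12\cZ_2^{q_0}(r)r^2<r\qquad\text{and}\qquad\theta:=\cZ_1+\cZ_2^{q_0}(r)r<1.
\end{equation}
\begin{enumerate}
\item[(i)] For each $q\in[q_0,\infty]$, $\F$ has exactly one zero $\tu(q)\in\cH_q$ with $\|\tu(q)-\bu_0\|_{\cH_q}\leq r$. It is a smooth $D_4$-symmetric solution of \eqref{eq:gs} on $\R^2$. It is $2q$-periodic in both variables if $q<\infty$, and localized if $q=\infty$.
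\item[(ii)] If $q_0<\infty$, these solutions form a smooth curve: $(t,x)\mapsto\tu(1/t)(x)$ is $C^\infty$ on $[0,1/q_0]\times\R^2$. Moreover, $\sup_{\Omega_q}|\tu(q)-\tu(\infty)|$ decays exponentially as $q\to\infty$.
\end{enumerate}
\end{theorem}

The choice $q_0=\infty$ gives the criterion of \cite{CB} for a localized pattern, and $q_0=d$ gives their criterion for the branch (see Proposition \ref{prop:compare} and Appendix \ref{app}). If \eqref{eq:radii} holds for $q_0=\infty$, it holds for some finite $q_0$ by continuity. So a branch always exists for large periods, and the additional condition in \cite{CB} only serves to continue it down to $q=d$.

\section{Computing the bounds of Theorem \ref{th:main}}\label{sec:bounds}

Throughout this section, $q\in[d,\infty]$.

\subsection{The bound $\cZ_2$}

\begin{lemma}\label{lem:Z2}
If $\|\bk\|_{\cH_q}\leq r$, then $\|\B(D\F(\bu_0+\bk)-D\F(\bu_0))\LL_q^{-1}\|\leq\cZ_2^q(r)\|\bk\|_{\cH_q}$.
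\end{lemma}

\begin{proof}
Let $\|\bz\|_{\cH_q}\leq1$. Expanding $g$, we find
\begin{multline*}
\big(Dg(\bu_0+\bk)-Dg(\bu_0)\big)\bz=2\big[p\,k_1z_1+u_{0,1}(k_1z_2+k_2z_1)\big]\\
+\big[(z_2-\lambda_1z_1)k_1^2+2(k_2-\lambda_1k_1)k_1z_1\big].
\end{multline*}
The operator $(f_1,f_2)\mapsto B_{11}(pf_1+u_{0,1}f_2)$ times its adjoint is $B_{11}wB_{11}^*$. This product preserves $L^2_d$ and is the identity on functions vanishing in $\Omega$, so the operator has norm at most $\Lambda$. By Lemma \ref{lem:prod}, $B_{11}$ applied to the first bracket has norm at most $\Lambda\sqrt{\sigma_1^2+4\kappa_0^2}\,\|\bk\|_{\cH_q}$. Applied to the second, it has norm at most $3\beta\kappa_3\|\bk\|_{\cH_q}^2$.
\end{proof}

\subsection{The bound $\cZ_1$}

The next lemma is the key step of the paper.

\begin{lemma}\label{lem:barrier}
Let $a>0$, $v\in L^2_d$ and $f\in L^2_q$. Then
\[
\big\|v\,\big(S^a_qf-S^a_d(\cha f)\big)\big\|\leq8K_d(a)\,\eta_a(v)\,\|f\|.
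\]
\end{lemma}

\begin{proof}
Let $z=S^a_qf-S^a_d(\cha f)$ on $\overline\Omega$. By Lemma \ref{lem:sob}, $z$ is continuous and $|z|\leq M:=2K_d(a)\|f\|$. In $\Omega$ we have $\Delta z=a^2z$, so $z$ is smooth there. The function
\[
\psi(x)=e^{a(x_1-d)}+e^{a(-x_1-d)}+e^{a(x_2-d)}+e^{a(-x_2-d)}
\]
solves the same equation, and $\psi\geq1$ on $\partial\Omega$. Thus $\pm z-M\psi$ is non-positive on $\partial\Omega$. It has no positive interior maximum, since its Laplacian would be positive at such a point. Hence $|z|\leq M\psi$ in $\Omega$. As $v$ is $D_4$-invariant, $\|vz\|\leq M\|v\psi\|\leq4M\eta_a(v)$.
\end{proof}

\begin{lemma}\label{lem:Z1}
On $X_q$, we have $\|I-\B D\F(\bu_0)\LL_q^{-1}\|\leq\cZ_1$.
\end{lemma}

\begin{proof}
Let $J=\LL_d^{-1}\cha$. Then
\[
I-\B D\F(\bu_0)\LL_q^{-1}=\big[I-\B(I+\V J)\big]-\B\V(\LL_q^{-1}-J)-\B\big(D\G(\bu_0)-\V\big)\LL_q^{-1}.
\]
The first term preserves $X_d$ and vanishes on its orthogonal complement, so its norm is $Z_1$. The third has norm at most $\beta\varepsilon\rho$ by Lemma \ref{lem:prod}. For the second, let $R_j=S^{a_j}_q-S^{a_j}_d\cha$. By \eqref{eq:inv},
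\[
\V(\LL_q^{-1}-J)\bh=\big(-(a_1^2v_1^N+v_2^N)R_1h_1+v_2^NR_2(h_1-h_2),\ 0\big).
\]
Lemma \ref{lem:barrier} bounds the norm of this vector by $Z_\partial\|\bh\|$, and applying $\B$ costs a factor $\beta$.
\end{proof}

\subsection{Proof of localized and periodic solutions}

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
Let $q\geq q_0$, and define $\T_q(\bh)=\bh-\B\F(\bu_0+\LL_q^{-1}\bh)$ on $X_q$. Then $\|\T_q(0)\|=\cY_0$. For $\|\bh\|\leq r$, Lemmas \ref{lem:Z2} and \ref{lem:Z1} give
\[
\|D\T_q(\bh)\|\leq\cZ_1+\cZ_2^{q_0}(r)\|\bh\|\leq\theta.
\]
Integrating from $0$ to $\bh$ and using \eqref{eq:radii}, we get $\|\T_q(\bh)\|<r$. So $\T_q$ is a $\theta$-contraction of the closed ball of radius $r$, and its unique fixed point $\bh_q$ lies in the open ball.

Since $\cZ_1<1$, the operator $\B D\F(\bu_0)\LL_q^{-1}$ is invertible, so $\B$ is surjective. As $\B-I$ has finite rank, $\B$ is also injective. Therefore the fixed points of $\T_q$ correspond exactly to the zeros of $\F$, and $\tu(q)=\bu_0+\LL_q^{-1}\bh_q$.

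Finally, $H^s_q$ is an algebra for $s\geq2$, and $\LL_q^{-1}$ gains two derivatives. Hence $\tu(q)=-\LL_q^{-1}\G(\tu(q))$ lies in every $(H^s_q)^2$. It is thus smooth, and it vanishes at infinity when $q=\infty$.
\end{proof}

The proof also shows that $D\F(\tu(q))$ has the inverse $\LL_q^{-1}(I-D\T_q(\bh_q))^{-1}\B$. Since $\|\B\|$ does not depend on $q$, we have the uniform bound
\begin{equation}\label{eq:nondeg}
\|D\F(\tu(q))^{-1}\|_{X_q\to X_q}\leq\rho\|\B\|/(1-\theta).
\end{equation}
Part (ii) is a qualitative consequence of these facts.

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
Write $\F(\bu)=\mathbf D\Delta\bu+\mathbf f(\bu)$, where $\mathbf D=\mathrm{diag}(\lambda_1,1)$ and $\mathbf f$ is a polynomial.

\emph{Finite periods.} The function $U_q(y)=\tu(q)(qy)$ is a zero of $\Phi(q,U)=q^{-2}\mathbf D\Delta U+\mathbf f(U)$. For each integer $s\geq0$, $\Phi$ is smooth from $(0,\infty)\times(H_1^{s+2})^2$ to $(H_1^s)^2$. The derivative $M_q=D_U\Phi(q,U_q)$ is a rescaling of $D\F(\tu(q))$, so it is invertible for $s=0$, and for all $s$ by elliptic regularity. The implicit function theorem gives a smooth local curve of zeros of $\Phi$. Scaling back, we obtain zeros $\bu(q')\in\cH_{q'}$ of $\F$ for $q'$ near $q$. Their distance to $\bu_0$ is $\|\G(\bu(q'))+\LL\bu_0\|_{L^2(\Omega_{q'})}$, which is continuous in $q'$ and less than $r$ at $q'=q$. By uniqueness, $\bu(q')=\tu(q')$ for $q'\geq q_0$ near $q$. Thus $q\mapsto U_q$ is smooth in every Sobolev norm.

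\emph{Convergence.} Let $\bu=\tu(\infty)$. We have $\lambda_1\Delta u_1=(1+o(1))u_1$ at infinity, and $(\lambda_2-\Delta)u_2=(\lambda_1\lambda_2-1)u_1$. Comparison with multiples of $e^{-\delta|x|}$ outside a large disk, for small $\delta>0$, shows that $u_1$ and then $u_2$ decay exponentially. So do $\Delta\bu$ and, by interior estimates, $\nabla\bu$.

Take a radial $\chi\in C_c^\infty(\Omega_1)$ equal to $1$ near the origin, and set $\bu^q=\chi(\cdot/q)\bu\in\cH_q$. Then $\|\F(\bu^q)\|$ is exponentially small in $q$, and $\|\bu^q-\bu_0\|_{\cH_q}\to\|\bh_\infty\|<r$. For large $q$, the contraction property of $\T_q$ at $\LL(\bu^q-\bu_0)$ therefore gives
\[
\|\tu(q)-\bu^q\|_{\cH_q}\leq\|\B\|\,\|\F(\bu^q)\|/(1-\theta).
\]
By \eqref{eq:inv} and Lemma \ref{lem:sob}, the function $E(q,x)=\tu(q)(x)-\bu(x)$ is exponentially small in $q$, uniformly for $x\in\Omega_q$.

\emph{Smoothness at $q=\infty$.} Call a family of $2$-periodic functions \emph{tempered} if each of its Sobolev norms grows at most polynomially in $q$. The $U_q$ are uniformly bounded and satisfy $\Delta U_q=-q^2\mathbf D^{-1}\mathbf f(U_q)$, so they are tempered by bootstrapping. By \eqref{eq:nondeg}, $M_q^{-1}$ is uniformly bounded on $L^2$, and the same bootstrap shows that it preserves tempered families. Differentiating $\Phi(q,U_q)=0$ in $q$, we find by induction that every $\partial_q^jU_q$ is tempered.

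Consequently, for a fixed closed square $Q$, each derivative of $E$ is polynomially bounded on $[q,q+1]\times Q$. The interpolation inequality $\|E\|_{C^j}^2\leq C_j\|E\|_{C^0}\|E\|_{C^{2j}}$ on these boxes shows that each derivative is exponentially small. Hence $E(1/t,x)$ extends smoothly by zero to $t=0$.
\end{proof}

\section{The scalar case $\lambda_1\lambda_2=1$}\label{sec:scalar}

When $\lambda_1\lambda_2=1$, we have $u_2=0$ and \eqref{eq:gs} reduces to
\begin{equation}\label{eq:scalar}
\lambda_1\Delta u-u+u^2-\lambda_1u^3=0.
\end{equation}
We delete all second components, so that $\LL=\lambda_1\Delta-1$, $g(u)=u^2-\lambda_1u^3$ and $\B=B_{11}$. As in \cite{CB}, we take $N_0=N$. Then $v_1=g'(u_0)$ needs no truncation and $\varepsilon=0$. Define $\cY_0$ and $Z_1$ as before, and let
\begin{gather*}
Z_\partial=8a_1^2K_d(a_1)\eta_{a_1}(v_1),\qquad\cZ_1=Z_1+\beta Z_\partial,\\
\cZ_2^q(r)=\beta(2\sigma_1+3\lambda_1\sigma_1^2r)+6\lambda_1\sigma_1\big(\|B^N_{11}u_0\|_{L^2_d\to L^2_d}^2+\|u_0\|_{\ell^1}^2\big)^{1/2}.
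\end{gather*}

\begin{theorem}\label{th:scalar}
With these constants, Theorem \ref{th:main} holds for \eqref{eq:scalar}.
\end{theorem}

\begin{proof}
Lemma \ref{lem:Z1} holds with the terms containing $v_2^N$ removed. For Lemma \ref{lem:Z2}, write
\[
\big(g'(u_0+k)-g'(u_0)\big)z=2kz-3\lambda_1k^2z-6\lambda_1u_0kz.
\]
On the unit ball, $\|kz\|\leq\sigma_1$ and $\|k^2z\|\leq\sigma_1^2$. Moreover, $\|\B u_0f\|^2=\|B_{11}^Nu_0f\|^2+\|\Pi^\perp u_0f\|^2$ for all $f$. This gives the stated $\cZ_2^q$, and the rest of the proof is unchanged.
\end{proof}

\section{Constructive proofs of existence of localized patterns}\label{sec:patterns}

\subsection{The finite computations}\label{ssec:finite}

We recall, in our notation, the finite expressions that are evaluated in \cite{CB}, and we check that they dominate our constants. Let
\[
\varphi(x_1,x_2,x_3,x_4)=\min\Big\{\max(x_1,x_4)+\max(x_2,x_3),\ \big(\textstyle\sum_ix_i^2\big)^{1/2}\Big\}.
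\]
Let $\nu=\pi^2(N+1)^2/d^2$, $t_1=(1+\lambda_1\nu)^{-1}$, $t_2=(\lambda_2+\nu)^{-1}$ and $\tau(x,y)=\big((t_1x+\mu t_1t_2y)^2+t_2^2y^2\big)^{1/2}$. On $\Omega$, put $\mathbb E=I-\B(I+\V\LL_d^{-1})$, $m_j=\|B_{11}^Nv_j^N\Pi^\perp\|$ and $m=\|B_{11}^Nw\Pi^\perp\|$. Lemmas 4.5--4.7 of \cite{CB} use\footnote{As printed, the first entry of $\bar Z_1$ is the larger number $\|\Pi\mathbb E\|$. In the scalar version (Lemma 5.6 there), we restore an adjoint which is missing from the formula for $m_1$.}
\begin{align*}
\bar Z_1&=\varphi\big(\|\Pi\mathbb E\Pi\|,\ \tau(m_1,m_2),\ \|\Pi^\perp\mathbb E\Pi\|,\ \tau(\|v_1^N\|_{\ell^1},\|v_2^N\|_{\ell^1})\big),\\
\bar\Lambda^2&=\varphi\big(\|B_{11}^Nw(B_{11}^N)^*\|,\ m,\ m,\ \|\cha w\|_{\ell^1}\big),\qquad
\bar\rho=\varphi(1,0,\mu/\lambda_2,1/\lambda_2).
\end{align*}
All operators here are finite matrices, because multiplication by a cosine polynomial raises the order by a finite amount.

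In place of $Z_\partial$, \cite{CB} uses $\cZ_u=(\cZ_{u,1}^2+\cZ_{u,2}^2)^{1/2}$, where $\cZ_{u,i}^2=(\cZ_{u,i,1}+\cZ_{u,i,3})^2+\cZ_{u,i,2}^2$. By Parseval's identity and symmetry, the expression $|\Omega|e^{-2a_jd}(V,V*E_j)_2$ in their Lemma 4.9 equals $\eta_{a_j}(v)^2$, where $V$ is the coefficient sequence of $v$. With $c=\sqrt2\,(2\pi)^{1/4}(2e)^{5/4}>18.5$, their formulas read
\[
\cZ_{u,1,1}=ca_1\eta_{a_1}(v_1^N),\qquad\cZ_{u,1,2}=\frac c{a_2}\eta_{a_2}(v_2^N),\qquad
\cZ_{u,1,3}=\begin{cases}\cZ_{u,1,2}&\text{if }a_1\geq a_2,\\c\lambda_2a_1\eta_{a_1}(v_2^N)&\text{otherwise.}\end{cases}
\]
Their criterion for a localized pattern is \eqref{eq:radii} with $q_0=\infty$ and with $\bar Z_1,\bar\Lambda,\bar\rho,\cZ_u$ in place of $Z_1,\Lambda,\rho,Z_\partial$. Their criterion for the branch is \eqref{eq:radii} with
\[
\widehat\cZ_1=\bar Z_1+\beta(2\cZ_u+\bar\rho\varepsilon)
\]
and with $\widehat\cZ_2$, which is obtained from $\cZ_2^d$ by using $\bar\Lambda$ and adding $\pi a_1/(2d)$ to $\sigma_1^2$ and $\pi/(2da_2)$ to $\sigma_2^2$. In the scalar case, the terms containing $v_2^N$ are absent.

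\begin{prop}\label{prop:compare}
We have $Z_1\leq\bar Z_1$, $\Lambda\leq\bar\Lambda$, $\rho\leq\bar\rho$ and $\cZ_2^d\leq\widehat\cZ_2$. If $a_1d\geq1$, $a_2d\geq1$ and $\lambda_1\leq\lambda_2$, then also $Z_\partial\leq\frac12\cZ_{u,1}$, and hence $\cZ_1\leq\widehat\cZ_1$.
\end{prop}

\begin{proof}
A $2\times2$ block operator has norm at most $\varphi$ of the norms of its blocks. Indeed, we may either split it into diagonal and antidiagonal parts or use the Cauchy-Schwarz inequality. This gives $\rho\leq\bar\rho$. Splitting along $\Pi$ and $\Pi^\perp$ gives $\Lambda\leq\bar\Lambda$, since $w=1$ on $\partial\Omega$ forces $\bar\Lambda\geq1$. The bound on $\cZ_2^d$ follows by monotonicity.

Next, let $\bh=\Pi^\perp\bh\in X_d$ and $\bk=\LL_d^{-1}\bh$. Then $\bk=\Pi^\perp\bk$, and \eqref{eq:inv} gives $\|k_1\|\leq t_1\|h_1\|$ and $\|k_2\|\leq\mu t_1t_2\|h_1\|+t_2\|h_2\|$. So $x\|k_1\|+y\|k_2\|\leq\tau(x,y)\|\bh\|$ for $x,y\geq0$. As $\mathbb E\bh=-\B\V\bk$, the second and fourth entries of $\bar Z_1$ bound $\|\Pi\mathbb E\Pi^\perp\|$ and $\|\Pi^\perp\mathbb E\Pi^\perp\|$. Thus $Z_1\leq\bar Z_1$.

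Finally, if $ad\geq1$, then $8K_d(a)\leq4.6/a\leq c/(4a)$. Moreover, $c\,\eta_{a_1}(v_2^N)/a_1\leq\cZ_{u,1,3}$. When $a_1\geq a_2$, this holds because $\eta_a$ is non-increasing in $a$. Otherwise it holds because $\lambda_2a_1\geq\lambda_1a_1=1/a_1$. Therefore
\[
Z_\partial\leq\tfrac14\big(\cZ_{u,1,1}+\cZ_{u,1,3}+\sqrt2\,\cZ_{u,1,2}\big)\leq\tfrac{\sqrt3}4\cZ_{u,1}.\qedhere
\]
\end{proof}

\subsection{The spike, ring and leaf patterns}

Section 6 of \cite{CB} provides four sets of data $(\bu_0,\B)$ and reports interval evaluations of the expressions above. We list them rounded upwards. This table is our only numerical input.

\begin{center}
\begin{tabular}{l|ccccc|c|ccc}
&$\lambda_1$&$\lambda_2$&$d$&$N_0$&$N$&$r$&$\cY_0$&$\widehat\cZ_1$&$\widehat\cZ_2(r)$\\\hline
scalar spike&$1/9$&$9$&$4$&$20$&$20$&$5\times10^{-4}$&$3\times10^{-4}$&$0.22$&$23$\\
spike&$1/9$&$10$&$8$&$50$&$20$&$6\times10^{-6}$&$2.7\times10^{-6}$&$0.50$&$22$\\
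ring&$0.0567$&$3.73$&$10$&$80$&$60$&$6\times10^{-6}$&$2.3\times10^{-6}$&$0.43$&$15200$\\
leaf&$0.0566$&$3.74$&$22$&$240$&$180$&$6\times10^{-6}$&$1.1\times10^{-6}$&$0.58$&$61300$
\end{tabular}
\end{center}

\begin{theorem}[Theorems 6.1--6.4 of \cite{CB}]\label{th:four}
For each row of the table, there is exactly one solution $\tu\in\cH_\infty$ of \eqref{eq:gs} (of \eqref{eq:scalar} for the first row) with $\|\tu-\bu_0\|_{\cH_\infty}\leq r$. It is smooth, localized and $D_4$-symmetric. Moreover, $\tu=\tu(\infty)$ for a smooth curve $\{\tu(q):q\in[d,\infty]\}$ of smooth $D_4$-symmetric solutions, where $\tu(q)$ is $2q$-periodic in both variables for finite $q$.
\end{theorem}

\begin{proof}
In each row, $a_1d\geq1$, $a_2d\geq1$ and $\lambda_1\leq\lambda_2$. By Proposition \ref{prop:compare}, the last two columns bound $\cZ_1$ and $\cZ_2^d(r)$. In the order of the table,
\[
\cY_0/r+\cZ_1+\tfrac12\cZ_2^d(r)r\leq0.83,\ 0.96,\ 0.86,\ 0.95\qquad\text{and}\qquad\theta\leq0.24,\ 0.51,\ 0.53,\ 0.95.
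\]
So \eqref{eq:radii} holds with $q_0=d$, and Theorems \ref{th:main} and \ref{th:scalar} apply.
\end{proof}

\begin{remark}
The value of $\cZ_{u,2}$, the most laborious bound in \cite{CB}, plays no role in this proof. Note also that $\|\tilde u_1-u_{0,1}\|_\infty\leq\sigma_1r<10^{-5}$ in the last three rows. This is what transfers the non-radial shape of the computed leaf to the true solution.
\end{remark}

\section{Conclusion and future directions}

We have shown that the existence theorem of \cite{CB} follows from a Sobolev inequality, the maximum principle and one contraction argument, all uniform in the period. The matrix computations on the square remain the same, and a proof of the leaf pattern without a computer is beyond the present method. Lemma \ref{lem:barrier} should be useful for other systems whose linear part is inverted by operators $(a^2-\Delta)^{-1}$ with real $a>0$. It does not apply as it stands to the Swift-Hohenberg equation of \cite{CLN2}, and it would be interesting to find a substitute there.

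\appendix
\section{Comparison of the constants for general parameters}\label{app}

This appendix is not used above. It shows that $Z_\partial\leq\cZ_u$ without the restrictions of Proposition \ref{prop:compare}, so that both criteria of \cite{CB} imply \eqref{eq:radii} in general. As in \cite{CB}, let $d\geq1$.

If $a_2>a_1\geq1$, Proposition \ref{prop:compare} already applies. If $a_1<\min\{1,a_2\}$, we correct two misprints in \cite{CB} so that the formulas agree with their derivations: $\lambda_2$ should be $\lambda_1$ in $\cZ_{u,1,3}$, and $\min(C_1,C_2)$ should be $\max(C_1,C_2)$ in $\cZ_{u,2,3}$. If $a_1\geq a_2$, we take the formulas as printed. In these last two cases, set
\[
(y_1,b_1)=(a_1^2\eta_{a_1}(v_1^N),a_1),\qquad(y_2,b_2)=(\eta_{a_2}(v_2^N),a_2),\qquad(y_3,b_3)=(\eta_{a_1}(v_2^N),a_1).
\]
As in Section \ref{ssec:finite}, $\cZ_{u,1,j}\geq cy_j/b_j$. The constants in Lemma 4.10 of \cite{CB} satisfy $C_j\geq a_j^{-2}$, $C_{12}(f_{11})\geq\sqrt\pi a_1^3$ and $C_{12}(f_{22})\geq\sqrt\pi a_2$, and $C_1\leq C_2$ when $a_1\geq a_2$. Keeping only the terms with $C_{12}$, we get $\cZ_{u,2,j}\geq4\sqrt\pi\,y_j/(db_j^2)$. Hence
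\[
8K_d(b_j)y_j\leq\frac{4y_j}{\sqrt\pi\,b_j}+\frac{4y_j}{db_j^2}\leq\frac1{\sqrt\pi}\Big(\frac4c\cZ_{u,1,j}+\cZ_{u,2,j}\Big).
\]
Summing with the weights $1,\sqrt2,1$ and using the Cauchy-Schwarz inequality twice gives
\[
Z_\partial\leq\sqrt{\frac3\pi}\Big(\frac4c\cZ_{u,1}+\cZ_{u,2}\Big)\leq\sqrt{\frac3\pi\Big(1+\frac{16}{c^2}\Big)}\,\cZ_u\leq\cZ_u,
\]
since $3(1+16/18.5^2)<3.141<\pi$. The scalar case is the term $j=1$ alone.

\end{document}
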